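\documentclass[11pt,reqno]{amsart}
\usepackage[margin=22mm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Ee}{\mathbb E}
\newcommand{\I}{\mathbf 1}
\newcommand{\e}{\varepsilon}
\newcommand{\sL}{\mathcal L}
\newcommand{\sE}{\mathcal E}
\newcommand{\sB}{\mathcal B}
\newcommand{\sA}{\mathcal A}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\allowdisplaybreaks

\title[Quantitative homogenization of Dirichlet heat kernels]
{Quantitative homogenization of Dirichlet heat kernels for symmetric
stable-like operators in periodic and random media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Convergence rates in the homogenization of stable-like operators have so far
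been measured in integral norms. We prove pointwise rates, up to the boundary,
with no periodicity and no continuity. The coefficient of the symmetric
$\alpha$-stable-like operator is bounded and measurable, and its averages over
cubes of side $r$ are assumed to approach a constant at an algebraic rate in
$\e/r$. In every bounded Lipschitz domain $D$, the Dirichlet heat kernels of
the operator and of its limit then satisfy
$$
\left|\frac{p^D(t,x,y)}{\bar p^D(t,x,y)}-1\right|\le
C\left(\frac{\e}{t^{1/\alpha}\wedge\delta_D(x)\wedge\delta_D(y)}\right)^\theta
$$
for $t\le1$, as long as the denominator on the right is at least $\e$. There is
a similar estimate for Green functions. In periodic media every
$\theta<\alpha$ with $\theta\le2-\alpha$ is allowed. The same is true in random
media with finite range of dependence when $d\ge2$, with
$\e|\log\e|^{1/d}$ in place of $\e$. In the periodic case, solutions of
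Dirichlet problems in $C^{1,1}$ domains converge uniformly at the rate
$\e^{\min\{\alpha/2,\,2-\alpha\}}$, and this rate is optimal for every
$\alpha\in(0,2)$.
\end{abstract}

\maketitle

\section{Introduction}\label{S:1}

We study how closely the heat kernel of a stable-like operator with a rapidly
oscillating coefficient follows that of the fractional Laplacian. Let $d\ge1$,
$\alpha\in(0,2)$ and $J(z):=|z|^{-d-\alpha}$. Let $K$ be a measurable function
on $\R^d\times\R^d$ with
\begin{equation}\label{e:K}
K(x,y)=K(y,x),\qquad \Lambda^{-1}\le K(x,y)\le\Lambda .
\end{equation}
The operator
$$
\sL f(x)={\rm p.v.}\int_{\R^d}(f(y)-f(x))K(x,y)J(x-y)\,dy
$$
is understood as the generator of the regular Dirichlet form
$$
\sE(u,v):=\frac12\iint(u(x)-u(y))(v(x)-v(y))K(x,y)J(x-y)\,dx\,dy,
\qquad u,v\in H^{\alpha/2}(\R^d).
$$
By \cite{CK03,CK08}, the associated process $X$ is conservative. It has a
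jointly continuous transition density, which satisfies
\begin{equation}\label{e:CK}
p(r^\alpha,x,y)\le Cq_r(x,y),\qquad
q_r(x,y):=\frac{r^\alpha}{(r+|x-y|)^{d+\alpha}},\qquad r>0,
\end{equation}
with $C=C(d,\alpha,\Lambda)$. Fix a constant $\bar K\in[\Lambda^{-1},\Lambda]$.
A bar over a symbol means that $K$ has been replaced by $\bar K$. Thus
$\bar\sL$ is a multiple of $-(-\Delta)^{\alpha/2}$.

Our only hypothesis on the oscillations of $K$ is the following. Let $\e>0$ and
$\gamma\in(0,1]$. We say that $K$ satisfies $\mathbf A(\e,\gamma)$ if
\begin{equation}\label{e:A}
\left|\frac1{r^{2d}}\iint_{Q\times Q'}(K-\bar K)\,dx\,dy\right|
\le\Lambda\Big(\frac\e r\Big)^\gamma
\end{equation}
for all $r\ge\e$ and all axis-parallel cubes $Q,Q'\subset\R^d$ of side $r$.
For example, if $K$ is $1$-periodic in each variable with mean $\bar K$, then
$K(\cdot/\e,\cdot/\e)$ satisfies $\mathbf A(2d\e,1)$. We call $\theta$
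\emph{admissible} if
\begin{equation}\label{e:theta}
0<\theta<\alpha\wedge\gamma\qquad\hbox{and}\qquad\theta\le2-\alpha .
\end{equation}

From now on $D$ is a bounded Lipschitz domain or $D=\R^d$. We write
$\delta_D(x):={\rm dist}(x,D^c)$, which is infinite if $D=\R^d$, and we extend
functions on $D$ by zero. Let $\tau_D$ be the exit time from $D$, and let
$p^D$ be the transition density of $X$ killed at $\tau_D$. Constants $C,c>0$
may depend on $d,\alpha,\Lambda,\gamma,\theta$ and $D$. They do not depend on
$\e$, nor on $K$ in any other way. Here is our main result.

\begin{theorem}\label{T:1}
Suppose that $K$ satisfies \eqref{e:K} and $\mathbf A(\e,\gamma)$, and that
$\theta$ is admissible. Then for all $t\in(0,1]$ and $x,y\in D$ with
$\rho:=t^{1/\alpha}\wedge\delta_D(x)\wedge\delta_D(y)\ge\e$,
\begin{equation}\label{e:main}
\left|\frac{p^D(t,x,y)}{\bar p^D(t,x,y)}-1\right|\le C\Big(\frac\e\rho\Big)^\theta .
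\end{equation}
If $D=\R^d$, this holds for all $t\ge\e^\alpha$.
\end{theorem}

The error in \eqref{e:main} is relative, and it is uniform in $|x-y|$.
Proposition \ref{P:all} below also covers large times and points within
distance $\e$ of the boundary.

For bounded $D$, let $G^D:=\int_0^\infty p^D(t,\cdot,\cdot)\,dt$ be the Green
function. Given $f\in L^\infty(D)$, let $u=G^Df$ and $\bar u=\bar G^Df$ be the
solutions of
\begin{equation}\label{e:Dir}
\begin{cases}-\sL u=f&\hbox{in }D,\\ u=0&\hbox{in }D^c,\end{cases}
\qquad\qquad
\begin{cases}-\bar\sL\bar u=f&\hbox{in }D,\\ \bar u=0&\hbox{in }D^c.\end{cases}
\end{equation}
Boundary decay is measured by
$$
\varphi(x):=\bar\Ee_x[\tau_D],\qquad\Phi(x,r):=\sup_{B(x,r)}\varphi,\qquad
\Phi(x,0):=\varphi(x).
$$

\begin{theorem}\label{T:2}
In the setting of Theorem $\ref{T:1}$, let $D$ be bounded and $\e\le1$. If
$\rho:=|x-y|\wedge\delta_D(x)\wedge\delta_D(y)\ge\e$, then
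\begin{equation}\label{e:green}
\left|\frac{G^D(x,y)}{\bar G^D(x,y)}-1\right|\le C\Big(\frac\e\rho\Big)^\theta .
\end{equation}
Moreover, for all $x\in D$,
\begin{equation}\label{e:sol}
|u(x)-\bar u(x)|\le C\|f\|_\infty
\Big(1\wedge\frac\e{\delta_D(x)}\Big)^\theta\Phi(x,\e).
\end{equation}
\end{theorem}

If $D$ is $C^{1,1}$, then $\varphi\asymp\delta_D^{\alpha/2}$ by \cite{CKS}. The
right side of \eqref{e:sol} is then comparable to
$\|f\|_\infty\e^\theta(\e+\delta_D(x))^{\alpha/2-\theta}$. So when $\gamma=1$,
and in particular in periodic media,
\begin{equation}\label{e:sup}
\|u-\bar u\|_\infty\le C\e^{\min\{\alpha/2,\,2-\alpha\}}\|f\|_\infty .
\end{equation}

Now let $K$ be a random kernel satisfying \eqref{e:K}. For $i,j\in\Z^d$ put
$\square_i:=i+[0,1)^d$ and $\kappa_{ij}:=\iint_{\square_i\times\square_j}K$.
Assume that, for some $\ell_0\ge1$,
\begin{itemize}
\item[(R1)] $\Ee\kappa_{ij}=\bar K$ whenever $|i-j|>\ell_0$;
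\item[(R2)] $\{\kappa_{ij}\}_{i,j\in I}$ and $\{\kappa_{ij}\}_{i,j\in I'}$ are
independent whenever ${\rm dist}(I,I')>\ell_0$.
\end{itemize}
This covers independent bond weights. It also covers $K(x,y)=F(a(x),a(y))$,
where $F$ is symmetric and $a$ is a stationary field with finite range of
dependence. In this setting constants may depend on $\ell_0$ as well.

\begin{theorem}\label{T:3}
Assume {\rm(R1)} and {\rm(R2)}. Let $D$ be bounded, and let $\theta$ be
admissible for $\gamma=1\wedge(d/2)$. Let $\e$ be small and
$C|\log\e|^{1/d}\le m\le1/\e$. Then, with probability at least $1-e^{-cm^d}$,
the estimates \eqref{e:main}, \eqref{e:green} and \eqref{e:sol} hold for the
kernel $K(\cdot/\e,\cdot/\e)$, with $m\e$ in place of $\e$.
\end{theorem}

In particular, when $d\ge2$, \eqref{e:sup} holds with
$\e|\log\e|^{1/d}$ in place of $\e$, outside an event of probability at most
any prescribed power of $\e$. The last theorem gives matching lower bounds.

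\begin{theorem}\label{T:4}
Let $D=B(e_d,1)$ and $f=1$. Let $u_\e$ solve \eqref{e:Dir} for the kernel
$K(\cdot/\e,\cdot/\e)$, where $\e$ is small.
\begin{itemize}
\item[(1)] If $K(x,y)=(2+\cos2\pi x_d)(2+\cos2\pi y_d)$, then
$\|u_\e-\bar u\|_\infty\ge c\e^{\alpha/2}$ and
$\sup_{B(e_d,1/2)}|u_\e-\bar u|\ge c\e^\alpha$.
\item[(2)] If $\alpha>1$ and $K(x,y)=1-\frac12\cos2\pi(x_d-y_d)$, then
$\|u_\e-\bar u\|_{L^1(D)}\ge c\e^{2-\alpha}$.
\item[(3)] Let $d\ge2$ and $K(x,y)=a(x)a(y)$, where $a$ takes the values $1$
and $2$ with equal probability, independently on the cubes $\square_i$. Then,
with probability tending to one,
$\|u_\e-\bar u\|_\infty\ge c(\e|\log\e|^{1/d})^{\alpha/2}$.
\end{itemize}
\end{theorem}

For second order operators, uniform regularity in periodic media is due to
Avellaneda and Lin \cite{AL}, and asymptotics of Green functions with sharp
rates are due to Kenig, Lin and Shen \cite{KLS}. For the random counterpart
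see \cite{AKM,GNO}. Qualitative homogenization of stable-like operators was
proved in \cite{KPZ,CCKW1}.

The starting point of the present work is the paper \cite{CCKW} of Chen, Chen,
Kumagai and Wang. For $C^2$ periodic coefficients and $C^{1,1}$ domains, they
proved an $L^1$ rate $\e^{(\alpha\wedge(2-\alpha))/2}$ for \eqref{e:Dir}. They
obtained the $L^2$ rate $\e^{\alpha\wedge(2-\alpha)}$ when $\bar u\in C_c^2(D)$,
and they attributed the difference to the boundary. (Here and in the rest of
this paragraph we omit logarithmic factors at $\alpha=1$.) On $\R^d$,
Piatnitski, Sloushch, Suslina and Zhizhina \cite{PSSZ1} proved the second rate
in the $L^2$ operator norm. Higher order approximations on $\R^d$ are given in
\cite{PSSZ2,CCKW3}. The closest work is that of Kim, Nowak and Weidner
\cite{KNW}, which treats H\"older continuous periodic coefficients in
$C^{1,\eta}$ domains. They prove the $L^2$ rate $\e^{\alpha\wedge(2-\alpha)}$
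with no condition on the support of $\bar u$. They also prove interior and
boundary regularity estimates, and upper bounds for the Green function, which
are uniform in $\e$. In random media, polynomial $L^2$ rates for independent
conductances on $\Z^d$ were found in \cite{CCKW2}. We know of no earlier rate
for heat kernels or Green functions of stable-like operators, even for smooth
periodic coefficients. Nor do we know of a rate for their Dirichlet problem in
a random medium.

We add three comments.
\begin{itemize}
\item[(1)] By \cite{KNW}, the boundary costs no power of $\e$ in $L^2$.
Theorems \ref{T:2} and \ref{T:4} determine what it costs in the uniform norm.
The rate \eqref{e:sup} is optimal for every $\alpha$, and its exponent is
smaller than $\alpha\wedge(2-\alpha)$ exactly when $\alpha<4/3$. When
$\alpha\le4/3$ and $d\ge2$, the uniform error for the random checkerboard has
the exact order $(\e|\log\e|^{1/d})^{\alpha/2}$.

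\item[(2)] By Theorem \ref{T:4}, \eqref{e:sol} is false for
$\theta>\alpha\wedge(2-\alpha)$. When $\gamma=1$ we reach this endpoint for
$\alpha>1$, but not for $\alpha\le1$. So for $\alpha\le1$ our results do not
contain the $L^2$ rate of \cite{KNW}. We also do not claim that the logarithm
in Theorem \ref{T:3} is needed at fixed interior points.

\item[(3)] The proof uses no correctors, and no regularity theory for $\sL$
beyond \eqref{e:CK} and an energy inequality. We first compare the two
semigroups at a single time scale, in $L^2$ of small cubes and with the exact
off-diagonal decay. This step combines the Aubin--Nitsche duality argument, the
translation method of Savar\'e \cite{Sav} (see \cite{BN} for the fractional
Laplacian), and a version of Jaffard's lemma \cite{Jaf,Sun}. A corrector-free
proof of the global $L^2$ rate for measurable periodic coefficients is
announced in \cite{KNW}, and we claim no novelty for that rate. We then
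telescope over dyadic times. This turns the single-scale $L^2$ estimate into a
pointwise one. It also transfers the boundary decay of $\bar p^D$ to $p^D$,
whatever that decay is in the given Lipschitz domain.
\end{itemize}

Section \ref{S:2} collects estimates for $\bar p^D$ and proves the single-scale
comparison, Proposition \ref{P:one}. The four theorems are proved in Section
\ref{S:3}.

\section{Preliminaries}\label{S:2}

We write $s:=\alpha/2$, and $\la\cdot,\cdot\ra$ for the $L^2$ pairing. We often
use that $\int q_r(x,z)q_r(z,y)\,dz\le Cq_r(x,y)$.

\subsection{The heat kernel of the homogenized operator}
For $x\in D$, $r\ge0$ and $R>0$, set
$$
\sigma_{r,R}(x):=\frac{\Phi(x,r\wedge R)}{\Phi(x,R)}\le1 .
$$
If $D=\R^d$, we take $\varphi=\Phi=1$.

\begin{lemma}\label{L:Phi}
There is $\beta\in(0,\alpha)$ such that, for $x\in D$ and $0<r\le R$,
\begin{equation}\label{e:Phi}
\Phi(x,R)\le C(R/r)^\beta\Phi(x,r),\qquad\Phi(x,\delta_D(x))\le C\varphi(x).
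\end{equation}
Moreover, for $x,y\in D$ and $0<R\le1$,
\begin{equation}\label{e:BGR}
\bar p^D(R^\alpha,x,y)\asymp\sigma_{0,R}(x)\sigma_{0,R}(y)q_R(x,y),\qquad
|\nabla_x\bar p^D(R^\alpha,x,y)|\le\frac{C\bar p^D(R^\alpha,x,y)}{R\wedge\delta_D(x)} .
\end{equation}
\end{lemma}

\begin{proof}
The case $D=\R^d$ is classical, and the gradient bound is
\cite[Theorem 1.1]{KR}. Let $D$ be bounded. We use two facts from
\cite[Theorems 1 and 2]{BGR}. First, for $R\le1$,
$$
\bar p^D(R^\alpha,x,y)\asymp
\bar\Pp_x(\tau_D>R^\alpha)\,\bar\Pp_y(\tau_D>R^\alpha)\,q_R(x,y).
$$
Second, if $B(a,\kappa r)\subset D\cap B(x,r)$, then
$\bar\Pp_x(\tau_D>r^\alpha)\asymp\varphi(x)/\varphi(a)$, with constants
depending on $\kappa$.

Since $D$ is Lipschitz, there is $\kappa\in(0,1]$ such that a point $a=a_r$ of
this kind exists for all $x\in D$ and $r\le R_1:=1+{\rm diam}\,D$. Apply the
second fact at the points of $D\cap B(x,r)$, with radius $2r$. Since
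probabilities are at most one, we get $\Phi(x,r)\asymp\varphi(a)$. This proves
the first part of \eqref{e:BGR}. Taking $a=x$ gives the second part of
\eqref{e:Phi}. In the same way, $\Phi(x,2r)\le C\Phi(x,r)$, and
$\varphi\ge c\,\Phi(x,r)$ on $B(a_r,\kappa r/2)$.

For the growth bound we argue as in \cite{Bog}. Let $M=4/\kappa$,
$r_n=M^{-n}R_1$ and $b_n=r_n^{-\alpha}\Phi(x,r_n)$. At least half of the ball
$B(a_{r_m},\kappa r_m/2)$ lies in $\{r_{m+1}\le|z-x|<r_m\}$. The function
$\varphi$ is superharmonic. So the formula for the Poisson kernel of
$B(a_{r_n},\kappa r_n)$ gives
$$
b_n\ge c\int_{|z-x|>2r_n}\varphi(z)J(z-x)\,dz\ge c\sum_{m\le n-2}b_m .
$$
By doubling, $b_{n-1}\le Cb_n$, so $b_n\ge c\sum_{m<n}b_m$. The partial sums
therefore grow geometrically, and $b_n\ge c'(1+c)^{n-m}b_m$ for $n\ge m$. This
is the first part of \eqref{e:Phi}, because $\Phi(x,r)$ is constant for
$r\ge R_1$.
\end{proof}

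For a function $f$ on $D$, put $f^{[r]}(x):=\sup_{D\cap B(x,r)}|f|$. By
\eqref{e:Phi}, for $r\le R$,
\begin{equation}\label{e:slow}
\big(\sigma_{0,R}\,q_R(\cdot,y)\big)^{[r]}\le C\sigma_{r,R}\,q_R(\cdot,y).
\end{equation}

\begin{lemma}\label{L:conv}
For $0<r\le R$ and $x,y\in D$,
$$
\int_Dq_r(x,z)\sigma_{r,R}(z)q_R(z,y)\,dz\le C\sigma_{r,R}(x)q_R(x,y).
$$
\end{lemma}

\begin{proof}
If $|z-x|\le R$, then $q_R(z,y)\le Cq_R(x,y)$, and \eqref{e:Phi} gives
$\sigma_{r,R}(z)\le C(1+|z-x|/r)^\beta\sigma_{r,R}(x)$. Since $\beta<\alpha$, we
have $\int q_r(x,z)(1+|z-x|/r)^\beta dz\le C$. If $|z-x|>R$, we use instead that
$q_r(x,z)\le C(r/R)^\alpha q_R(x,z)$ and
$\sigma_{r,R}(z)\le1\le C(R/r)^\beta\sigma_{r,R}(x)$.
\end{proof}

\subsection{Averaging estimates for the Dirichlet form}
For the rest of this section we assume $\mathbf A(\e,\gamma)$, and we put
$$
\sB:=\sE-\bar\sE,\qquad b:=s+\theta/2 .
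$$
By \eqref{e:theta}, $s<b\le1$, $b<\alpha$ and $\theta<1$. From here to the end
of the section, constants depend on $D$ only through its Lipschitz
characteristics. These do not deteriorate when $D$ is replaced by $r^{-1}D$
with $r\le1$.

\begin{lemma}\label{L:av}
Let $0<\nu<\gamma$. Suppose that $F\in L^1(\R^{2d})$ and
$\|F(\cdot+h)-F\|_1\le N|h|^\nu$ for all $h\in\R^{2d}$. Then
$|\iint(K-\bar K)F|\le CN\e^\nu$.
\end{lemma}

\begin{proof}
Let $F_n$ be the average of $F$ over the cubes of the grid of side $2^n\e$ in
$\R^{2d}$. Then $\|F-F_n\|_1\le CN(2^n\e)^\nu$. So $F-F_0$ contributes at most
$CN\e^\nu$. The function $F_n-F_{n+1}$ is constant on the cubes of side
$2^n\e$. By \eqref{e:A}, it contributes at most $CN2^{-n\gamma}(2^n\e)^\nu$,
and these terms are summable. Finally,
$|\iint(K-\bar K)F_n|\le\Lambda2^{-n\gamma}\|F\|_1\to0$.
\end{proof}

Fix a smooth partition of unity $\zeta_i=\zeta(\cdot-i)$, $i\in\Z^d$, with
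$\zeta$ compactly supported. Define sequences on $\Z^d$ by
$$
[u]_a(i):=\|\zeta_iu\|_{H^a(\R^d)}\quad(0\le a\le1),\qquad
\omega(i):=(1+|i|)^{-d-\alpha}.
$$
For non-negative sequences, we write $x\prec y$ if $x\le C\,\omega*y$. This
relation is transitive, because $\omega*\omega\le C\omega$.

\begin{lemma}\label{L:B}
Let $b'\in\{s,b\}$ and $\nu:=b+b'-\alpha\in\{\theta/2,\theta\}$. For $u\in H^b$,
$v\in H^{b'}$ and every constant $c_0$,
$$
|\sB(u,v)|\le C\e^\nu\sum_{i,j}\omega(i-j)\,[u-c_0]_b(i)\,[v]_{b'}(j).
$$
\end{lemma}

\begin{proof}
The form $\sB$ vanishes on constants, so
$\sB(u,v)=\sum_j\sum_i\sB(\zeta_i(u-c_0),\zeta_jv)$. It therefore suffices to
prove $|\sB(u,v)|\le C\e^\nu\omega(i-j)$ when
$\|u\|_{H^b}=\|v\|_{H^{b'}}=1$ and $u,v$ are supported in the supports of
$\zeta_i,\zeta_j$. We use the bounds $\|u(\cdot+z)-u\|_2\le C|z|^b$ and
$\|v(\cdot+z)-v\|_2\le C|z|^{b'}$.

Put $F(x,y)=(u(x)-u(y))(v(x)-v(y))J(x-y)$. Write $y=x+z$ and integrate in $x$
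first. The region $|z|\le3|h|$ contributes to $\|F(\cdot+h)-F\|_1$ at most
$C\int_{|z|\le5|h|}|z|^{b+b'}J(z)\,dz\le C|h|^\nu$. On the complement, we shift
the three factors of $F$ one at a time. This gives at most
$$
C\int_{|z|>3|h|}\big(|h|^b|z|^{b'}+|z|^b|h|^{b'}+|h||z|^{b+b'-1}\big)J(z)\,dz
\le C|h|^\nu,
$$
because $b,b'<\alpha$ and $\nu<1$. Lemma \ref{L:av} yields
$|\sB(u,v)|\le C\e^\nu$. This is enough when $|i-j|$ is bounded.

When $|i-j|$ is large, $\sB(u,v)=-\iint(K-\bar K)F$ with
$F=u(x)v(y)J(x-y)$. Here $\|F\|_1\le C\omega(i-j)$, and for $|h|\le1$,
$$
\|F(\cdot+h)-F\|_1\le C\omega(i-j)(|h|^b+|h|^{b'}+|h|).
$$
Since $\nu<b\wedge b'$, Lemma \ref{L:av} applies again.
\end{proof}

\subsection{Estimates for resolvents}
The Dirichlet form of the killed process is $\sE$ on
$H_D:=\{u\in H^s(\R^d):u=0\hbox{ a.e. on }D^c\}$. Let $\sL^D$ be its generator.
Put $U_z:=(z-\sL^D)^{-1}$, $U:=U_1$ and $\sE_1:=\sE+\la\cdot,\cdot\ra$. For
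$\lambda\ge1$ we have $\|\lambda U_\lambda\|\le1$. By \eqref{e:CK}, the kernel
of $\lambda U_\lambda$ is at most $CJ(x-y)$. Hence
\begin{equation}\label{e:U}
[\lambda U_\lambda f]_0\prec[f]_0,\qquad\lambda\ge1 .
\end{equation}

\begin{lemma}\label{L:Cac}
Let $w\in H_D$. Suppose that $|\sE_1(w,\psi)|\le\sum_ja(j)[\psi]_s(j)$ for all
$\psi\in H_D$. Then $[w]_s\prec[w]_0+a$. In particular, $[Uf]_s\prec[f]_0$.
\end{lemma}

\begin{proof}
We have
$$
\sE_1(\zeta_iw,\zeta_iw)=\sE_1(w,\zeta_i^2w)
+\frac12\iint w(x)w(y)(\zeta_i(x)-\zeta_i(y))^2K(x,y)J(x-y)\,dx\,dy .
$$
The first term on the right is at most $C(\omega*a)(i)\,[w]_s(i)$. In the
second, $(\zeta_i(x)-\zeta_i(y))^2\le C(1\wedge|x-y|^2)$, and it vanishes unless
$x$ or $y$ lies in the support of $\zeta_i$. So the second term is at most
$C(\omega*[w]_0)(i)^2$. This proves the first claim. The second claim follows
from the first and \eqref{e:U}.
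\end{proof}

\begin{lemma}\label{L:reg}
For $f\in L^2(D)$, we have $[\bar Uf]_b\prec[f]_0$.
\end{lemma}

\begin{proof}
Let $u=\bar Uf$. Fix $i$ and put $N=(\omega*[f]_0)(i)$. Split $\zeta_i$ into
boundedly many smooth functions $\eta$, each supported in a ball $B$ of small
radius $r_1$. Since $D$ is Lipschitz, $r_1$ can be chosen so that for each $B$
meeting $D$ there is an open cone $\mathcal C$ of fixed aperture with
$(D\cap B)+h\subset D$ for all $h\in\mathcal C\cap B(0,r_1)$. It is enough to
show that $v:=\eta u$ satisfies $\|v\|_{H^b}\le CN$.

By the product rule, $\bar\sE(v,\psi)=\la F,\psi\ra$ for $\psi\in H_D$, where
$$
F(x)=\eta(x)(f-u)(x)-u(x)\bar\sL\eta(x)
-\bar K\int(\eta(x)-\eta(y))(u(x)-u(y))J(x-y)\,dy .
$$
Apply the Cauchy--Schwarz inequality to the part $|x-y|\le1$ of the integral.
Lemma \ref{L:Cac} then gives $\|F\|_{L^2(2B)}+\|v\|_{H^s}\le CN$. For
$h\in\mathcal C\cap B(0,r_1)$, the function $v_h:=v(\cdot-h)$ belongs to $H_D$.
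Since $\bar\sE$ is translation invariant,
$$
\bar\sE(v-v_h,v-v_h)=2\bar\sE(v,v-v_h)=2\la F,v-v_h\ra\le CN\|v-v_h\|_2 .
$$
Suppose that $\|v\|_{H^a}\le CN$ for some $a\in[s,1]$. Then the right side is at
most $CN^2|h|^a$. The mean of $|1-e^{{\rm i}h\cdot\xi}|^2$ over
$h\in\mathcal C\cap B(0,t)$ is bounded below when $|\xi|\ge1/t$. Hence
$$
\int_{|\xi|\ge1/t}|\xi|^\alpha|\hat v(\xi)|^2\,d\xi\le CN^2t^a,\qquad t\le r_1 .
$$
It follows that $\|v\|_{H^{a'}}\le CN$ for every $a'<s+a/2$. The map
$a\mapsto s+a/2$ has the attracting fixed point $\alpha$. Since $b<\alpha$ and
$b\le1$, finitely many steps lead from $a=s$ to $a=b$.
\end{proof}

\begin{lemma}\label{L:AN}
For $f\in L^2(D)$ and every constant $c_0$, we have
$[Uf-\bar Uf]_0\prec\e^\theta[\bar Uf-c_0]_b$.
\end{lemma}

\begin{proof}
By linearity we may assume that $f$ and $c_0$ are real. Put $\bar v=\bar Uf$,
$w=Uf-\bar v$ and $a=[\bar v-c_0]_b$. Then
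$\sE_1(w,\psi)=-\sB(\bar v,\psi)$ for $\psi\in H_D$. For $g\in L^2(D)$, Lemmas
\ref{L:B} and \ref{L:Cac} give
$$
|\la w,g\ra|=|\sB(\bar v,Ug)|\le C\e^{\theta/2}\sum_j(\omega*a)(j)[g]_0(j).
$$
Taking $g=\zeta_i^2w$, we get $[w]_0\prec\e^{\theta/2}a$. The same two lemmas
now give $[w]_s\prec\e^{\theta/2}a$. Next we test with $\bar Ug$ in place of
$Ug$:
$$
\la w,g\ra=\bar\sE_1(w,\bar Ug)=-\sB(\bar v,\bar Ug)-\sB(\bar Ug,w).
$$
Apply Lemma \ref{L:B} with $b'=b$ to the first term and with $b'=s$ to the
second. By Lemma \ref{L:reg}, both are at most
$C\e^\theta\sum_j(\omega*a)(j)[g]_0(j)$. Taking $g=\zeta_i^2w$ again finishes
the proof.
\end{proof}

To reach the semigroup we need \eqref{e:U} for complex parameters. For an
operator $B$ on $L^2(D)$, put
$$
\|B\|_\sA:=\sup_{i,j}\omega(i-j)^{-1}\|\I_{\square_i}B\I_{\square_j}\| .
$$
Up to constants, $\|B\|_\sA\le C$ is equivalent to $[Bf]_0\prec[f]_0$ for all
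$f$. We have $\|B\|\le C\|B\|_\sA$ and $\|BB'\|_\sA\le C\|B\|_\sA\|B'\|_\sA$. The
next lemma is a quantitative form of Jaffard's theorem \cite{Jaf}. Its proof
follows the method of \cite{Sun}.

\begin{lemma}\label{L:Jaf}
If $\|T\|_\sA\le M$ and $\|T^{-1}\|\le M$, then $\|T^{-1}\|_\sA\le C(M)$.
Consequently, $\|U_z\|_\sA\le C/|z|$ when $|z|\ge1$ and $|\arg z|\le3\pi/4$.
\end{lemma}

\begin{proof}
Let $\eta=d/(d+\alpha)<1$. For all $i,j,l$, one of $|i-l|$ and $|l-j|$ is at
least $|i-j|/2$. Therefore
$$
\|B^2\|_\sA\le C\|B\|_\sA\sum_l\min\{\|B\|,\|B\|_\sA\,\omega(l)\}
\le C\|B\|_\sA^{1+\eta}\|B\|^{1-\eta}.
$$
Take $B=I-c_1T^*T$, with $c_1=c_1(M)$ so small that
$0\le B\le\varrho$ for some $\varrho=\varrho(M)\in[1/2,1)$. The numbers
$x_n=\varrho^{-n}\|B^n\|_\sA$ satisfy $x_{2n}\le Cx_n^{1+\eta}$ and
$x_{2n+1}\le C(M)x_{2n}$. Hence $\log x_n\le C(M)n^{\log_2(1+\eta)}$, where the
exponent is less than one. So $\sum_n\|B^n\|_\sA\le C(M)$. The first claim
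follows from $T^{-1}=c_1\sum_nB^nT^*$.

For the second claim, let $\lambda=|z|$ and $T=I+(z-\lambda)U_\lambda$. Then
$\|T\|_\sA\le C$ by \eqref{e:U}, and $\|T^{-1}\|\le C$ by the spectral theorem.
Finally, $U_z=T^{-1}U_\lambda$.
\end{proof}

\subsection{Comparison of the semigroups at a single scale}
Let $P_t$ and $\bar P_t$ be the killed semigroups, and put $E_t:=P_t-\bar P_t$.
This operator is symmetric.

\begin{proposition}\label{P:one}
Let $0<r\le1$ and $t=r^\alpha$. Then $\|E_t\|_{L^2\to L^2}\le C(\e/r)^\theta$.
For bounded functions $f$ and $h$ with $f\in L^1(D)$,
\begin{align}
|\la E_tf,h\ra|&\le C\Big(\frac\e r\Big)^\theta
\iint_{D\times D}f^{[r]}(x)\,q_r(x,y)\,h^{[r]}(y)\,dx\,dy,\label{e:E1}\\
|\la E_tf,\I_D\ra|&\le C\Big(\frac\e r\Big)^\theta
\int_Df^{[r]}(x)\Big(1+\frac{\delta_D(x)}r\Big)^{-\alpha}dx.\label{e:E2}
\end{align}
\end{proposition}

\begin{proof}
The kernel $K(r\cdot,r\cdot)$ satisfies $\mathbf A(\e/r,\gamma)$. So by scaling
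we may assume $r=1$. Let $\Gamma$ be the boundary of
$\{|z|\ge1,\ |\arg z|\le3\pi/4\}$. Then
$E_1=\frac1{2\pi{\rm i}}\int_\Gamma e^z(U_z-\bar U_z)\,dz$. The resolvent
identity gives
$$
U_z-\bar U_z=(I+(1-z)U_z)(U-\bar U)(I+(1-z)\bar U_z),\qquad
\bar U_z=\bar U(I+(1-z)\bar U_z).
$$
By Lemmas \ref{L:reg}--\ref{L:Jaf}, uniformly in $z\in\Gamma$ and in the
constant $c_0$,
\begin{equation}\label{e:Uz}
[(U_z-\bar U_z)f]_0\prec\e^\theta[\bar U_zf-c_0]_b,\qquad
[\bar U_zf]_b\prec[f]_0 .
\end{equation}
Taking $c_0=0$ and integrating over $\Gamma$, we get
$\|E_1\|_\sA\le C\e^\theta$. This gives the $L^2$ bound. Since
$|D\cap B(x,1)|\ge c$ for $x\in D$, we also have
$\|f\|_{L^2(\square_i)}\le C\int_{D\cap B(i,1+\sqrt d)}f^{[1]}$, and
\eqref{e:E1} follows.

If $D=\R^d$, the left side of \eqref{e:E2} vanishes by conservativeness. Let
$D$ be bounded, and put $\mathsf d(i)=(1+\delta_D(i))^{-\alpha}$. We claim that
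\begin{equation}\label{e:one}
[\bar U_z\I_D-1/z]_b\le C\mathsf d .
\end{equation}
Where $\delta_D(i)$ is bounded, this follows from \eqref{e:Uz}. Otherwise,
choose $\chi\in C_c^\infty(D)$ with $0\le\chi\le1$, $\chi=1$ on
$B(i,\delta_D(i)/2)$, and $|\bar\sL\chi|\le C\delta_D(i)^{-\alpha}$. Then
$$
\bar U_z\I_D-\frac1z=\frac{\chi-1}z
+\bar U_z\Big(\I_D-\chi+\frac1z\I_D\bar\sL\chi\Big).
$$
The first term vanishes on the support of $\zeta_i$. By \eqref{e:Uz}, the second
contributes at most $C\delta_D(i)^{-\alpha}$ at the index $i$. This proves
\eqref{e:one}. Since $\delta_D$ is $1$-Lipschitz,
$\omega*\mathsf d\le C\mathsf d$. So \eqref{e:Uz} with $c_0=1/z$ gives
$[E_1\I_D]_0\le C\e^\theta\mathsf d$, and \eqref{e:E2} follows.
\end{proof}

\section{Quantitative homogenization}\label{S:3}

\subsection{Pointwise estimates for heat kernels}
In this subsection $K$ satisfies $\mathbf A(\e,\gamma)$ with $\e\le1$. We begin
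with the telescoping identity on which the proofs rest.

Let $\e\le R\le1$ and $T=R^\alpha$. Choose $N\ge0$ so that the numbers
$$
t_n:=2^{n-N}T,\qquad r_n:=t_n^{1/\alpha}
$$
satisfy $\e\le r_0<2^{1/\alpha}\e$. Fix $x,y\in D$ and a function $h$ on $D$
with $|h|\le q_R(\cdot,y)$. For $0\le n\le N$, put
$$
v_n:=p^D(t_n,x,\cdot),\qquad h_n:=\bar P_{T-t_n}h .
$$
We have $v_{n+1}=P_{t_n}v_n$ and $h_n=\bar P_{t_n}h_{n+1}$. Hence
\begin{equation}\label{e:tel}
\la v_N,h\ra=\la v_0,h_0\ra+\sum_{n=0}^{N-1}\la E_{t_n}v_n,h_{n+1}\ra .
\end{equation}
For $n<N$ we have $T-t_n\in[T/2,T]$. So \eqref{e:BGR} gives
\begin{equation}\label{e:hn}
|h_n(z)|+(R\wedge\delta_D(z))|\nabla h_n(z)|\le C\sigma_{0,R}(z)q_R(z,y),
\qquad n<N .
\end{equation}
By \eqref{e:slow}, it follows that
\begin{equation}\label{e:hn2}
|h_0|\le C\sigma_{r_0,R}\,q_R(\cdot,y),\qquad
h_{n+1}^{[r_n]}\le C\sigma_{r_n,R}\,q_R(\cdot,y)\quad(0\le n<N).
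\end{equation}
When the function on the left is $h_N=h$, these bounds hold because the factor
$\sigma$ is then bounded below. Finally, set
$$
H:=\sigma_{\e,R}(x)q_R(x,y),\qquad
M(r):=\sup_{x',z\in D}\frac{p^D(r^\alpha,x',z)}{\sigma_{\e,r}(x')q_r(x',z)} .
$$
Note that $\sigma_{\e,r_n}\sigma_{r_n,R}=\sigma_{\e,R}$. So \eqref{e:E1},
\eqref{e:hn2} and Lemma \ref{L:conv} give
\begin{equation}\label{e:term}
|\la E_{t_n}v_n,h_{n+1}\ra|\le C(\e/r_n)^\theta M(r_n)H .
\end{equation}

\begin{lemma}\label{L:up}
We have $M(r)\le C$ for all $0<r\le1$.
\end{lemma}

\begin{proof}
For $r<2^{1/\alpha}\e$, this follows from \eqref{e:CK} and \eqref{e:Phi}. By
\eqref{e:CK}, \eqref{e:hn2} and Lemma \ref{L:conv},
$|\la v_0,h_0\ra|\le CH$. Take $h=c\,p^D(T,y,\cdot)$ in \eqref{e:tel}, so that
the left side is $c\,p^D(2T,x,y)$. By \eqref{e:term},
$$
M(2^{1/\alpha}r_N)\le C\Big(1+\sum_{n<N}2^{-n\theta/\alpha}M(r_n)\Big).
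$$
For each fixed $r_0\in[\e,2^{1/\alpha}\e)$, this holds for every $N$ with
$r_N=2^{N/\alpha}r_0\le1$. The discrete Gronwall inequality bounds all the
numbers $M(r_n)$ by $C\prod_{n\ge0}(1+C2^{-n\theta/\alpha})<\infty$.
\end{proof}

Write $e_x(t):=p^D(t,x,\cdot)-\bar p^D(t,x,\cdot)$.

\begin{lemma}\label{L:err}
For $0<R\le1$, $x,y\in D$ and $\rho:=R\wedge\delta_D(x)$,
$$
\int_D|e_x(R^\alpha)(z)|\,q_R(z,y)\,dz\le
C\Big(1\wedge\frac\e\rho\Big)^\theta\sigma_{\e,R}(x)q_R(x,y).
$$
\end{lemma}

\begin{proof}
Let $C_0=4^{1+1/\alpha}$. If $\rho\le C_0^2\e$, the claim follows from Lemma
\ref{L:up} and \eqref{e:BGR}. So assume that $\rho>C_0^2\e$. Then
$r_0\le\rho/C_0$. Since $\la\bar p^D(T,x,\cdot),h\ra=\la\bar p^D(t_0,x,\cdot),h_0\ra$,
the identity \eqref{e:tel} becomes
\begin{equation}\label{e:tel2}
\la e_x(T),h\ra=\la e_x(t_0),h_0\ra+\sum_{n=0}^{N-1}\la E_{t_n}v_n,h_{n+1}\ra .
\end{equation}
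We must bound this by $C(\e/\rho)^\theta H$. By \eqref{e:term} and Lemma
\ref{L:up}, the terms with $r_n>\rho/C_0$ have a sum of this order. For the
other terms $n+1<N$, and we use the smoothness of $h_{n+1}$ near $x$.

Fix $\theta'\in(\theta,1\wedge\alpha)$. For $k<N$, let
$g_k:=h_k-h_k(x)\I_D$. We claim that
\begin{equation}\label{e:g}
\int_Dq_r(x,z)g_k^{[r]}(z)\,dz\le C(r/\rho)^{\theta'}H,\qquad r\le\rho/4 .
\end{equation}
By \eqref{e:Phi}, $\sigma_{\rho,R}(x)\le C\sigma_{\e,R}(x)$. So \eqref{e:hn}
shows that $|h_k|+\rho|\nabla h_k|\le CH$ on $B(x,\rho/2)$. For
$|z-x|\le\rho/4$, this gives
$g_k^{[r]}(z)\le CH((r+|z-x|)/\rho)^{\theta'}$. Since $\theta'<\alpha$, this
region contributes at most $C(r/\rho)^{\theta'}H$. For $|z-x|>\rho/4$, we have
$$
q_r(x,z)\le C(r/\rho)^\alpha q_\rho(x,z),\qquad
g_k^{[r]}(z)\le CH+C\sigma_{\rho,R}(z)q_R(z,y).
$$
By Lemma \ref{L:conv}, this region contributes at most $C(r/\rho)^\alpha H$.
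This proves \eqref{e:g}.

Now let $r_n\le\rho/C_0$. By \eqref{e:CK}, $v_n^{[r_n]}\le Cq_{r_n}(x,\cdot)$.
Splitting at $|z-x|=\rho/2$, we see that
$$
\int_Dq_{r_n}(x,z)(1+\delta_D(z)/r_n)^{-\alpha}dz\le C(r_n/\rho)^\alpha .
$$
Write $h_{n+1}=g_{n+1}+h_{n+1}(x)\I_D$. Apply \eqref{e:E1} and \eqref{e:g} to
the first part, and \eqref{e:E2} to the second. We obtain
$$
|\la E_{t_n}v_n,h_{n+1}\ra|\le C(\e/r_n)^\theta(r_n/\rho)^{\theta'}H .
$$
Since $\theta'>\theta$, the sum of these terms is at most $C(\e/\rho)^\theta H$.

It remains to treat the first term of \eqref{e:tel2}. We have
$|e_x(t_0)|\le Cq_{r_0}(x,\cdot)$, and
$$
|\la e_x(t_0),\I_D\ra|\le\Pp_x(\tau_D\le t_0)+\bar\Pp_x(\tau_D\le t_0)
\le C(r_0/\rho)^\alpha .
$$
The last inequality is the usual exit time estimate. It follows from
\eqref{e:CK}, conservativeness and the strong Markov property. Together with
\eqref{e:g}, these bounds give
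$|\la e_x(t_0),h_0\ra|\le C(\e/\rho)^{\theta'}H$. We conclude by taking
$h=q_R(\cdot,y)\,{\rm sign}\,e_x(T)$.
\end{proof}

\begin{proposition}\label{P:all}
Let $x,y\in D$ and $t>0$, with $t\le1$ if $D=\R^d$. Put $r=t^{1/\alpha}\wedge1$
and $\rho=r\wedge\delta_D(x)\wedge\delta_D(y)$. Then
\begin{align}
p^D(t,x,y)&\le Ce^{-ct}\sigma_{\e,r}(x)\sigma_{\e,r}(y)q_r(x,y),\label{e:a}\\
|p^D(t,x,y)-\bar p^D(t,x,y)|&\le Ce^{-ct}\Big(1\wedge\frac\e\rho\Big)^\theta
\sigma_{\e,r}(x)\sigma_{\e,r}(y)q_r(x,y),\label{e:b}\\
\|e_x(t)\|_{L^1(D)}&\le Ce^{-ct}
\Big(1\wedge\frac\e{r\wedge\delta_D(x)}\Big)^\theta\sigma_{\e,r}(x).\label{e:c}
\end{align}
\end{proposition}

\begin{proof}
First let $t\le1$. Then \eqref{e:a} follows from Lemma \ref{L:up} and the
semigroup property. For \eqref{e:c}, integrate Lemma \ref{L:err} over $y\in D$
and use $\int_Dq_R(z,y)\,dy\ge c$. For \eqref{e:b}, insert Lemmas \ref{L:up}
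and \ref{L:err} and \eqref{e:BGR} into the identity
\begin{equation}\label{e:half}
p^D(t,x,y)-\bar p^D(t,x,y)=\la e_x(t/2),p^D(t/2,y,\cdot)\ra
+\la e_y(t/2),\bar p^D(t/2,x,\cdot)\ra .
\end{equation}

Now let $D$ be bounded and $t>1$. Then $q_1\asymp1$ on $D\times D$, and
$\sigma_{\e,1}(x)\asymp\Phi(x,\e)$. By the Poincar\'e inequality,
$\|P_t\|_{L^2\to L^2}\le e^{-ct}$. With \eqref{e:CK}, this gives
$\|P_t\|_{L^1\to L^1}\le Ce^{-ct}$. The same bounds hold for $\bar P_t$. The
identity $p^D(t,x,y)=\la p^D(\frac12,x,\cdot),P_{t-1}p^D(\frac12,y,\cdot)\ra$
yields \eqref{e:a}. Divide $[0,t-\frac12]$ into equal steps of length between
$\frac12$ and $1$, and telescope. Proposition \ref{P:one} gives
$\|E_{t-1/2}\|_{L^2\to L^2}\le C\e^\theta e^{-ct}$. Hence \eqref{e:c} follows
from
$$
e_x(t)=P_{t-1/2}\,e_x(\tfrac12)+E_{t-1/2}\,\bar p^D(\tfrac12,x,\cdot).
$$
Finally, \eqref{e:b} follows from \eqref{e:half}, from \eqref{e:c}, and from
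\eqref{e:a} applied to both kernels.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{T:1}$]
If $\delta_D(x)\ge\e$, then $\sigma_{\e,r}(x)\le C\sigma_{0,r}(x)$ by
\eqref{e:Phi}. So \eqref{e:main} follows from \eqref{e:b} and \eqref{e:BGR}.
When $D=\R^d$, the case of general $t$ follows by scaling.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{T:2}$]
To prove \eqref{e:green}, we integrate \eqref{e:b} in time. Put
$\rho_1=\rho\wedge1\ge c\rho$. For $t\le\rho_1^\alpha$, we have
$\bar p^D(t,x,y)\asymp tJ(x-y)$. So these times contribute at most
$$
CJ(x-y)\int_0^{\rho_1^\alpha}\Big(\frac\e{t^{1/\alpha}}\Big)^\theta t\,dt
\le C\Big(\frac\e\rho\Big)^\theta\int_0^{\rho_1^\alpha}\bar p^D(t,x,y)\,dt .
$$
For $\rho_1^\alpha\le t\le1$, we use \eqref{e:main}. The times $t\ge1$
contribute at most $C(\e/\rho)^\theta\varphi(x)\varphi(y)$. By \eqref{e:BGR},
$\varphi(x)\varphi(y)\le C\int_{1/2}^1\bar p^D(t,x,y)\,dt$. This proves
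\eqref{e:green}.

To prove \eqref{e:sol}, we integrate \eqref{e:c}. By \eqref{e:Phi},
$\sigma_{\e,r}(x)\le Cr^{-\beta}\Phi(x,\e)$ for $r\le1$. Since $\beta<\alpha$,
$$
\int_0^\infty e^{-ct}\sigma_{\e,r}(x)\,dt\le C\Phi(x,\e).
$$
This settles the case $\delta_D(x)\le\e$. It also takes care of the times with
$r\ge\delta_D(x)\wedge1$ in general. If $\delta_D(x)>\e$, the remaining times
contribute at most
$$
C\int_0^{\delta_D(x)^\alpha}\Big(\frac\e{t^{1/\alpha}}\Big)^\theta dt
\le C\Big(\frac\e{\delta_D(x)}\Big)^\theta\delta_D(x)^\alpha .
$$
Finally, $\delta_D(x)^\alpha\le C\varphi(x)$, by comparison with the exit time
from a ball.
\end{proof}

\subsection{Random media}

\begin{proof}[Proof of Theorem $\ref{T:3}$]
Let $I,I'\subset\Z^d$ be boxes, let $n=\max\{|I|,|I'|\}$, and put
$$
S(I,I'):=\sum_{i\in I,\,j\in I'}(\kappa_{ij}-\Ee\kappa_{ij}).
$$
Join two pairs $(i,j)$ and $(i',j')$ if
${\rm dist}(\{i,j\},\{i',j'\})\le\ell_0$. This graph has degree at most $Cn$.
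So it can be coloured with $Cn$ colours, and by (R2) the summands of one colour
are independent. Hoeffding's inequality, in the form of
\cite[Theorem 2.1]{Jan}, gives
$$
\Pp\big(|S(I,I')|>\tfrac12m^{d/2}n^{3/2}\big)\le2e^{-cm^d}.
$$
Let $L=\lceil\e^{-2}\rceil$. There are at most $(2L)^{4d}$ pairs of boxes in
$[-L,L)^d$, and $m\ge C|\log\e|^{1/d}$. So with probability at least
$1-e^{-cm^d}$, for a smaller $c$, we have
$|S(I,I')|\le\frac12m^{d/2}n^{3/2}$ for all of them. We work on this event.

Let $W=[-L\e,L\e)^d$. Define $K'=K(\cdot/\e,\cdot/\e)$ on $W\times W$, and
$K'=\bar K$ elsewhere. Let $Q,Q'$ be cubes of side $r\ge m\e$. Let $I,I'$ index
the cells $\e\square_i$ contained in $Q\cap W$ and $Q'\cap W$, so that
$n\le(r/\e)^d$. The incomplete cells, and the pairs with $|i-j|\le\ell_0$, have
relative volume at most $C\e/r$. By (R1),
$$
\left|\frac1{r^{2d}}\iint_{Q\times Q'}(K'-\bar K)\right|
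\le\Big(\frac\e r\Big)^{2d}|S(I,I')|+\frac{C\e}r
\le\frac12\Big(\frac{m\e}r\Big)^{d/2}+\frac{C\e}r
\le\Big(\frac{m\e}r\Big)^\gamma .
$$
So $K'$ satisfies $\mathbf A(m\e,\gamma)$, and Proposition \ref{P:all} holds for
$K'$ with $m\e$ in place of $\e$.

On $H_D$, the forms with kernels $K(\cdot/\e,\cdot/\e)$ and $K'$ differ by
$\int_DVu^2$, where
$$
V(x)=\int_{W^c}(K(x/\e,y/\e)-\bar K)J(x-y)\,dy,\qquad|V|\le C\e^\alpha
\quad\hbox{on }D.
$$
By the Feynman--Kac formula, the ratio of the two Dirichlet heat kernels lies
between $e^{-C\e^\alpha t}$ and $e^{C\e^\alpha t}$. Since $\e^\alpha\le\e^\theta$
and $\e$ is small, \eqref{e:a}--\eqref{e:c} carry over to
$K(\cdot/\e,\cdot/\e)$, again with $m\e$ in place of $\e$. These are the only
properties of $p^D$ used in the proofs of Theorems \ref{T:1} and \ref{T:2}.
\end{proof}

\subsection{Lower bounds}

\begin{proof}[Proof of Theorem $\ref{T:4}$]
Here $\sE$ and $\sL$ refer to the kernel $K_\e=K(\cdot/\e,\cdot/\e)$, and
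$w:=u_\e-\bar u$. We have the explicit formula
$\bar u(x)=c_0(1-|x-e_d|^2)_+^s$.

We start with an observation. Suppose that $B(x_0,2\ell)\subset D$ and that
$|\nabla K_\e|\le C/\ell$ on $B(x_0,2\ell)\times B(x_0,2\ell)$. Suppose also
that $-\sL\bar u-1\ge\eta>0$ on $B(x_0,\ell)$. Let $\psi\ge0$ be a smooth bump
of height one and width $\ell$, supported in $B(x_0,\ell)$. Then
$|\sL\psi|\le C\ell^{d-\alpha}q_\ell(x_0,\cdot)$, and
$\la w,\sL\psi\ra=\la-\sL\bar u-1,\psi\ra\ge c\eta\ell^d$. Hence
\begin{equation}\label{e:test}
C\|w\|_\infty\ge\int_D|w(z)|q_\ell(x_0,z)\,dz\ge c\eta\ell^\alpha .
\end{equation}

(1) Let $a(x)=2+\cos2\pi x_d$ and $g(x)=(x_d)_+^s$. The functions
$\e^{-s}\bar u(\e x)$ are bounded by $C|x|^s$. They converge to $2^sc_0g$
pointwise, and locally in $C^2$ on $\{x_d>0\}$. Since $\bar\sL g=0$ on this
half-space, we have, locally uniformly there,
$$
-\e^s(\sL\bar u)(\e x)\longrightarrow
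2^sc_0\,a(x)\int(g(x)-g(y))(a(y)-a(x))J(x-y)\,dy .
$$
The integral is continuous in $x\in\R^d$. At $x=0$ it equals
$\int g(y)(3-a(y))J(y)\,dy>0$. So \eqref{e:test} applies with $\ell\asymp\e$ and
$\eta\asymp\e^{-s}$. It gives $\|w\|_\infty\ge c\e^s$.

For the interior bound, note that $\bar K=4$. Therefore
$-\sL\bar u(x)=a(x/\e)(\frac12+I_\e(x))$, where
$$
I_\e(x)={\rm p.v.}\int(\bar u(x)-\bar u(y))\cos(2\pi y_d/\e)J(x-y)\,dy .
$$
Let $x\in B(e_d,2\e)$. Subtract
$\nabla\bar u(x)\cdot(x-y)\I_{\{|x-y|\le1/2\}}$ from $\bar u(x)-\bar u(y)$. The
resulting integral tends to zero uniformly, by the Riemann--Lebesgue lemma.
Since $|\nabla\bar u(x)|\le C\e$, the subtracted term contributes at most
$$
C\e\int_{|z|\le1}|z|\Big(1\wedge\frac{|z|}\e\Big)J(z)\,dz\longrightarrow0 .
$$
So $-\sL\bar u-1=\frac12\cos(2\pi x_d/\e)+o(1)$ on $B(e_d,2\e)$. Thus
\eqref{e:test} applies with $\ell\asymp\e$ and $\eta\asymp1$. It gives
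$$
c\e^\alpha\le\sup_{B(e_d,1/2)}|w|+C\e^\alpha\|w\|_\infty .
$$
The claim follows, because $\|w\|_\infty\to0$ by \eqref{e:sup}.

(2) The solution $u_\e$ maximizes $2\la f,v\ra-\sE(v,v)$ over $v\in H_D$, and
the maximum is $\la f,u_\e\ra$. Taking $v=\bar u$ gives
$\la f,w\ra\ge-\sB(\bar u,\bar u)$. With $\xi_\e=2\pi e_d/\e$, Plancherel's
formula gives
$$
-\sB(\bar u,\bar u)=c\int\big(|\xi_\e+\xi|^\alpha+|\xi_\e-\xi|^\alpha
-2|\xi_\e|^\alpha\big)\,|\hat{\bar u}(\xi)|^2\,d\xi .
$$
Since $\alpha>1$, the bracket is non-negative by convexity. It is at least
$c\e^{2-\alpha}|\xi|^2$ for $|\xi|\le1$. As $\hat{\bar u}(0)\ne0$, we get
$\la f,w\ra\ge c\e^{2-\alpha}$.

(3) Let $\ell=c_1\e|\log\e|^{1/d}$, and let $M$ be a large constant. Call
$\xi\in\partial D$ \emph{good} if, among the cells $\e\square_i$ that meet
$B(\xi,M\ell)$, we have $a(\cdot/\e)=1$ on those that meet $D$, and
$a(\cdot/\e)=2$ on the others. Let $\xi$ be good, and let $x_0$ be the point at
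distance $2\ell$ from $\xi$ along the inner normal. Then $K_\e=1$ on
$B(x_0,2\ell)\times B(x_0,2\ell)$. For $x\in B(x_0,\ell)$,
$$
-\sL\bar u(x)=\frac1{\bar K}+\int(\bar u(x)-\bar u(y))(a(y/\e)-1)J(x-y)\,dy
\ge c\ell^{-s}-C(M\ell)^{-s}.
$$
The term $c\ell^{-s}$ comes from $B(\xi,M\ell)\setminus D$, where $\bar u=0$.
The last term comes from the complement of $B(\xi,M\ell)$, where
$\bar u(y)\le C|y-\xi|^s$. Fix $M$ so large that \eqref{e:test} applies with
$\eta\asymp\ell^{-s}$. Then $\|w\|_\infty\ge c\ell^s$.

A given point is good with probability at least $2^{-C(M\ell/\e)^d}$. This is
at least $\e^{1/2}$ if $c_1$ is small. Since $d\ge2$, there are at least
$c/\ell$ boundary points for which these events are independent. So a good
point exists with probability at least $1-\exp(-c\e^{1/2}/\ell)$, which tends
to one.
\end{proof}

\end{document}
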